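\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\wm}{\omega_{\mathrm m}}
\newcommand{\nth}{n_{\mathrm{th}}}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\begin{center}
\LARGE\bf Ultimate limits of cavity optomechanical cooling
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{15cm}\small
Light can cool a mechanical resonator close to its quantum ground state, and many approaches now surpass the limits of sideband cooling. Here we find the limit that none of them can surpass. We allow any quantum controller that acts on the resonator through a force, including nonlinear, modulated, squeezed and measurement-based controllers. For a high-$Q$ resonator in a hot Markovian bath, the lowest steady-state or time-averaged phonon number is obtained in closed form for every ratio $\epsilon$ of thermal decoherence rate to mechanical frequency. For small $\epsilon$ it is $\frac{3}{20}(6\pi\epsilon)^{2/3}\simeq1.06\,\epsilon^{2/3}$, compared with $1.67\,\epsilon^{2/3}$ for optimized sideband cooling. The formula also gives a sharp $Qf$ threshold for ground state cooling. At a fixed coupling strength $G$, the sharp limits are $3\pi\gamma\nth/(5\sqrt5\,G)$ on average and $\pi\gamma\nth/(4G)$ at an instant, where $\gamma\nth$ is the heating rate. We construct multimode cavities that attain the averaged limits, and show that two coupled cavities with vacuum inputs come within $2\%$ of the ultimate limit at small $\epsilon$.

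\medskip
{\bf Keywords:} cavity optomechanics, cooling limit, ground state cooling, coherent control, $Qf$ product

\smallskip
{\bf PACS:} 42.50.Wk, 07.10.Cm, 42.50.Lc
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Cavity optomechanics studies how light stored in a resonator pushes on a mechanical object, and how this push can be used to control its motion \cite{RMP}. Most quantum applications begin with cooling. The quantum theory of sideband cooling was given in 2007 \cite{WR07,Mar07}, and occupancies below one phonon followed in 2011 \cite{Teufel,Chan}. The review of Liu et al.\ \cite{Review} collects the limits of this method. Consider a mode with frequency $\wm$, damping rate $\gamma$ and thermal occupancy $\nth$, coupled with strength $G$ to a cavity of linewidth $\kappa$ that is driven on the red sideband. For $\gamma\ll\kappa,G\ll\wm$ and large cooperativity, the steady-state phonon number is
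\begin{equation}
\bar n\simeq\gamma\nth\left(\frac1\kappa+\frac{\kappa}{4G^2}\right)+\frac{\kappa^2+8G^2}{16\wm^2}.
\label{std}
\end{equation}
The first term is at least $\gamma\nth/G$. Pulsing the cavity loss lowers it to $\pi\gamma\nth/(4G)$ at selected instants \cite{Review,Liu13,Liu14}. Jacobs et al.\ \cite{Jacobs} minimized Eq.~(\ref{std}) over $\kappa$ and $G$ and obtained $1.67(\gamma\nth/\wm)^{2/3}$.

Many approaches go beyond sideband cooling. They use dissipative coupling \cite{Elste}, atomic ensembles \cite{Genes}, optimized pulses \cite{Wang11,Machnes}, coupled cavities \cite{Guo,Liu15}, injected squeezing \cite{Asjad16,Clark}, intracavity squeezing \cite{Lau,Asjad19,Gan}, measurement-based feedback \cite{Rossi}, coherent feedback \cite{Hamerly,Ernzer,Fujimoto} and Floquet driving \cite{Jansen}. Lower bounds have been derived for particular architectures \cite{WR08,Darvishi} and for driven linear refrigerators \cite{Freitas}. A recent limit for classical underdamped particles leaves the quantum case open \cite{Underdamped}. The closest earlier work on a scheme-independent limit is that of Wang et al.\ \cite{Wang13}. For a weak interaction of bounded operator norm, they gave heuristic and numerical evidence that a state swap is optimal and that no steady state can match it.

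To our knowledge, the lowest occupancy that an optical force can maintain has not been determined. In this paper we determine it, with no restriction to weak coupling or to linear or time-independent control. In Sec.~2 we bound the phonon number in terms of the mechanical line shape. In Sec.~3 we derive three cooling limits, Eqs.~(\ref{main}), (\ref{fixedG}) and (\ref{inst}). In Sec.~4 we show that each is sharp and compare with existing approaches. Section~5 gives a summary.

\section{Quantum theory of cooling by an arbitrary force}

The origin of the limit is simple. A force changes the momentum but leaves intact the relation between momentum and velocity. The ground state therefore corresponds to motion at exactly $\wm$, and spectral weight at any other frequency costs phonons. Removing thermal noise quickly, however, requires a broad mechanical line. We now make this competition exact. We set $\hbar=\wm=1$ in the derivations.

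\subsection{System Hamiltonian and Langevin equations}

Let $b=(x+ip)/\sqrt2$ be the annihilation operator of the mechanical mode. Everything other than this mode and its thermal bath is called the controller. It may contain cavities, atoms, input fields in any state, detectors and feedback electronics. The Hamiltonian is
\begin{equation}
H=b^\dagger b+V(x,t),
\label{H}
\end{equation}
where $V$ depends arbitrarily on $x$, on time and on the controller operators, but not on $p$. Linear, quadratic and dissipative optomechanical couplings all have this form. We define the force operator $F=\partial_xV/\sqrt2$. For the usual linearized interaction, $F=G(a+a^\dagger)$.

The quantum Langevin equations are
\begin{align}
\dot x&=p-\gamma_xx+\xi,\label{Lx}\\
\dot p&=-x-\gamma_pp+\eta-\sqrt2F,\label{Lp}
\end{align}
with $\gamma_x+\gamma_p=\gamma=1/Q$. The noise operators are Gaussian with zero mean and obey
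\begin{gather}
\langle\xi(t)\xi(t')\rangle=D_x\delta(t-t'),\qquad
\langle\eta(t)\eta(t')\rangle=D_p\delta(t-t'),\nonumber\\
\langle\xi(t)\eta(t')\rangle=-\langle\eta(t')\xi(t)\rangle=\tfrac{i\gamma}{2}\delta(t-t').
\end{gather}
The bath is initially uncorrelated with everything else, and it couples only to the mechanical mode. Its strength is measured by
\begin{equation}
\epsilon=\frac{\gamma(\nth+1/2)}{\wm}\simeq\frac{k_{\mathrm B}T}{hQf},\qquad f=\frac{\wm}{2\pi},
\end{equation}
where the second form holds for $\nth\gg1$. We treat the two standard baths together:
\begin{align}
\text{I:}&\quad\gamma_x=\gamma_p=\gamma/2,\quad D_x=D_p=\epsilon;\nonumber\\
\text{II:}&\quad\gamma_x=0,\quad\gamma_p=\gamma,\quad D_p=2\epsilon,\quad D_x=\gamma^2/(8\epsilon).
\end{align}
Bath I is the rotating-wave bath used in Ref.~\cite{Review}, with $(\xi+i\eta)/\sqrt2=-\sqrt\gamma\,b_{\mathrm{in}}$. Bath II describes viscous damping, with the smallest $D_x$ allowed by complete positivity \cite{Breuer}. Formally, it is obtained from bath I by changing the Gaussian input state and adding $\gamma(xp+px)/4$ to the Hamiltonian.

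Except in Sec.~\ref{secinst}, we consider stationary operation with a finite phonon number $\bar n=\langle b^\dagger b\rangle$. This includes periodically repeated protocols of any period. Such a protocol becomes stationary when its phase is made a uniformly distributed classical variable of the controller, and $\bar n$ is then the average over one period. If measurements are made, $\bar n$ is averaged over their outcomes.

\subsection{Separation of the thermal noise}

Although the dynamics may be nonlinear, the part of the motion that is linear in the thermal noise can be extracted exactly. Two properties of the bath are needed.

The first is the causality relation of input-output theory \cite{Gardiner}, which holds for any system Hamiltonian. A mechanical operator $A(t)$ commutes with the inputs that arrive after $t$, and with the outputs $\xi-\gamma x$ and $\eta-\gamma p$ that left before $t$. With $\Theta$ the step function, this reads
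\begin{align}
[A(t),\xi(t')]&=\gamma\Theta(t-t')[A(t),x(t')],\nonumber\\
[A(t),\eta(t')]&=\gamma\Theta(t-t')[A(t),p(t')].
\label{causal}
\end{align}

The second is a quantum form of the Furutsu--Novikov formula \cite{Novikov}. The normalized field $d\propto\sqrt{D_p}\,\xi+i\sqrt{D_x}\,\eta$ is in a thermal state with occupancy $n_d=\sqrt{D_xD_p}/\gamma-1/2\ge0$. Moving $d$ or $d^\dagger$ through the thermal density matrix gives, for any operator $B$,
\begin{equation}
\langle Bd^\dagger\rangle=(n_d+1)\langle[B,d^\dagger]\rangle,\qquad
\langle Bd\rangle=n_d\langle[d,B]\rangle.
\label{KMS}
\end{equation}
An operator whose mean commutators with the noise vanish is therefore uncorrelated with the noise, in either order.

We now write $A=A_\rL+A_\rR$, where the linear part is
\begin{equation}
A_\rL(t)=\int_{-\infty}^t\Big\{i\langle[A(t),x(t')]\rangle\,\eta(t')-i\langle[A(t),p(t')]\rangle\,\xi(t')\Big\}dt'.
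\label{proj}
\end{equation}
By Eq.~(\ref{causal}), the remainder $A_\rR$ has zero mean commutator with $\xi$ and $\eta$ at all times. By Eq.~(\ref{KMS}), it is uncorrelated with them. Thus $A_\rL$ is the orthogonal projection of $A$ onto the span of the noise, for the inner product $\langle A^\dagger B\rangle$. The same argument applies to any finite time window, so Bessel's inequality shows that the kernels in Eq.~(\ref{proj}) are square integrable. The phonon number splits into two nonnegative parts,
\begin{equation}
\langle b^\dagger b\rangle=n_\rL+n_\rR,\qquad
n_\rL=\langle b_\rL^\dagger b_\rL\rangle,\quad n_\rR=\langle b_\rR^\dagger b_\rR\rangle.
\end{equation}
We denote by $\theta=[b_\rL,b_\rL^\dagger]$ the share of the commutator that is supplied by the thermal bath.

For bath I, Eq.~(\ref{proj}) takes the form $b_\rL(t)=-\sqrt\gamma\int(Ub_{\mathrm{in}}+Wb_{\mathrm{in}}^\dagger)dt'$, with $U(t,t')=\langle[b(t),b^\dagger(t')]\rangle$ and $W(t,t')=-\langle[b(t),b(t')]\rangle$. Then $\theta=\gamma\int(|U|^2-|W|^2)dt'$, and
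\begin{equation}
n_\rL\ge\gamma\nth\int_{-\infty}^t|U(t,t')|^2dt'\ge\nth\theta\qquad\text{(bath I)}.
\label{nLI}
\end{equation}
Stationarity has not been used so far.

\subsection{Line shape approach}

In the stationary case, the mean response to a momentum kick is $\chi(\tau)=i\langle[x(\tau),x(0)]\rangle$. We define the line shape $\rho$ by
\begin{equation}
\chi(\tau)=\int_0^\infty\rho(\nu)\sin\nu\tau\,d\nu,\qquad
\rho=\frac2\pi\Imag\tilde\chi,\qquad
\tilde\chi(\nu)=\int_0^\infty\chi(\tau)e^{i\nu\tau}d\tau.
\end{equation}

Consider first the linear part. Let $\psi(\tau)=-i\langle[x(\tau),p(0)]\rangle$. Differentiating $\chi$ with respect to the earlier time and using Eqs.~(\ref{Lx}) and (\ref{causal}) gives $-\dot\chi=-\psi-\gamma_x\chi+\gamma\chi$. Hence
\begin{equation}
\psi=\dot\chi+\gamma_p\chi,\qquad\chi(0)=0,\qquad\dot\chi(0)=\psi(0)=1.
\end{equation}
Differentiating with respect to the later time gives the kernels for $p$. With $*$ denoting causal convolution,
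\begin{equation}
x_\rL=\chi*\eta+\psi*\xi,\qquad
p_\rL=(\dot\chi+\gamma_x\chi)*\eta+(\dot\psi+\gamma_x\psi)*\xi.
\label{xL}
\end{equation}
Writing $\|g\|^2=\int_0^\infty g^2d\tau$, we obtain
\begin{align}
\theta&=\gamma\int_0^\infty(\psi\dot\chi-\chi\dot\psi)\,d\tau=2\gamma\|\dot\chi\|^2,\label{theta}\\
n_\rL&=\frac{D_p}2\big(\|\chi\|^2+\|\dot\chi+\gamma_x\chi\|^2\big)
+\frac{D_x}2\big(\|\psi\|^2+\|\dot\psi+\gamma_x\psi\|^2\big)-\frac\theta2.\label{nLexact}
\end{align}
For a constant $r$ we have $\|\dot g+rg\|^2=\|\dot g\|^2+r^2\|g\|^2-rg(0)^2$. The second and third squared norms in Eq.~(\ref{nLexact}) are therefore at least $\|\dot\chi\|^2$, and the fourth is at least $\|\ddot\chi\|^2-\gamma$. Since $\chi(0)=0$, Parseval's theorem for the odd extension of $\chi$ gives
\begin{equation}
\|\chi^{(l)}\|^2=\frac\pi2\int_0^\infty\nu^{2l}\rho^2d\nu,\qquad l=0,1,2.
\label{parseval}
\end{equation}
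Dropping the nonnegative $D_x$ term in the case of bath II, we find for both baths
\begin{equation}
n_\rL\ge\frac\pi4\int_0^\infty w\rho^2d\nu-\frac\theta2-\frac{\gamma\epsilon}2,\qquad
w=\begin{cases}\epsilon(1+\nu^2)^2,&\text{bath I},\\ 2\epsilon(1+\nu^2),&\text{bath II}.\end{cases}
\label{nL}
\end{equation}
Equations (\ref{theta}) and (\ref{nLexact}) also imply $n_\rL\ge\theta[D_p/(4\gamma)-1/2]$. Using this for bath II and Eq.~(\ref{nLI}) for bath I, we have in both cases
\begin{equation}
0\le\theta\le\frac{4\bar n}{2\nth-1}\qquad(\nth>1/2).
\label{thetabound}
\end{equation}

Consider next the remainder. By Bochner's theorem,
\begin{equation}
\langle x_\rR(\tau)x_\rR(0)\rangle=\int_{-\infty}^\infty e^{-i\nu\tau}dM(\nu)
\end{equation}
for a positive measure $M$. Subtracting from Eq.~(\ref{Lx}) its projection removes $\xi$ and leaves $p_\rR=\dot x_\rR+\gamma_xx_\rR$. Together with $\langle[x_\rR,p_\rR]\rangle=i(1-\theta)$, this yields
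\begin{equation}
n_\rR=\frac12\int_{-\infty}^\infty\big[(1-\nu)^2+\gamma_x^2\big]dM,\qquad
2\int_{-\infty}^\infty\nu\,dM=1-\theta.
\label{nR}
\end{equation}

The two parts are linked by the commutator of $x$, as in the derivation of quantum limits on amplifiers \cite{Clerk}. Because $x_\rL$ and $x_\rR$ are uncorrelated, their mean commutators add, so $\rho=\rho_\rL+\rho_\rR$. For $\nu>0$, Eq.~(\ref{xL}) and the definition of $M$ give
\begin{equation}
\rho_\rL=\frac{2\gamma\nu}\pi|\tilde\chi|^2\ge0,\qquad
\rho_\rR\,d\nu=2\,[dM(\nu)-dM(-\nu)],
\label{rhoR}
\end{equation}
where $dM(-\nu)$ is the reflected measure. The function $\sigma=\max(\rho_\rR,0)$ therefore satisfies
\begin{equation}
0\le\sigma\le|\rho|,\qquad dM\ge\tfrac12\sigma\,d\nu,\qquad
m\equiv\int_0^\infty\nu\sigma\,d\nu\ge1-\theta.
\label{sigma}
\end{equation}
Adding Eq.~(\ref{nL}) to the first of Eqs.~(\ref{nR}), we arrive at
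\begin{equation}
\bar n\ge\cF[\sigma]-\frac\theta2-\frac{\gamma\epsilon}2,\qquad
\cF[\sigma]=\frac14\int_0^\infty\big[\pi w\sigma^2+(1-\nu)^2\sigma\big]d\nu.
\label{functional}
\end{equation}
The first term of $\cF$ is thermal heating, which favors a broad line. The second is the unavoidable quantum backaction, which favors a narrow one. All details of the controller have dropped out.

\section{Cooling limits}

\subsection{Steady-state and time-averaged limit}

Let $\cN(\epsilon)$ be the minimum of $\cF$ over all $\sigma\ge0$ with $\int\nu\sigma\,d\nu=1$. For $u>0$ we write
\begin{equation}
c=\cosh u,\qquad s=\sinh u,\qquad\alpha=\arctan s,\qquad q(\nu)=2c\nu-1-\nu^2.
\end{equation}
The function $q_+=\max(q,0)$ is supported on $e^{-u}\le\nu\le e^u$. Using the constraint and minimizing the integrand at each frequency, we get
\begin{equation}
\cF[\sigma]=\frac{c-1}2+\frac14\int_0^\infty(\pi w\sigma^2-q\sigma)\,d\nu
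\ \ge\ \frac{c-1}2-\frac1{16\pi}\int_0^\infty\frac{q_+^2}w\,d\nu.
\end{equation}
Equality holds only for
\begin{equation}
\sigma_*(\nu)=\frac{q_+(\nu)}{2\pi w(\nu)}.
\label{sigmastar}
\end{equation}
The integral $\int\nu\sigma_*d\nu$ increases continuously from $0$ to $\infty$ with $u$. Exactly one value of $u$ thus meets the constraint, and for that value $\sigma_*$ is the minimizer.

The integrals are elementary after the substitution $\nu=e^y$:
\begin{align}
\text{I:}&\quad\int\nu\sigma_*d\nu=\frac{c\alpha-u}{2\pi\epsilon},&
\epsilon\int\frac{q_+^2}wd\nu&=2c^2\alpha-4cu+2s,\nonumber\\
\text{II:}&\quad\int\nu\sigma_*d\nu=\frac{c(s-\alpha)}{2\pi\epsilon},&
\epsilon\int\frac{q_+^2}wd\nu&=2s+\frac43s^3-2c^2\alpha.
\end{align}
This gives $\cN(\epsilon)$ in parametric form,
\begin{align}
\text{I:}&\quad\epsilon=\frac{c\alpha-u}{2\pi},&
\cN&=\frac{c^2\alpha-s}{4(c\alpha-u)}-\frac12,\label{NI}\\
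\text{II:}&\quad\epsilon=\frac{c(s-\alpha)}{2\pi},&
\cN&=\frac{s+\frac43s^3-c^2\alpha}{4c(s-\alpha)}-\frac12.\label{NII}
\end{align}

We return to the function $\sigma$ of Eq.~(\ref{sigma}). If $\theta<1$, then $\sigma/m$ meets the constraint, so $\cF[\sigma]\ge\min(m,m^2)\cN\ge(1-2\theta)\cN$. The resulting bound $\cF[\sigma]\ge(1-2\theta)\cN$ is trivial for $\theta\ge1$. Inserting it and Eq.~(\ref{thetabound}) into Eq.~(\ref{functional}), we obtain the main result. For $\nth>1/2$, every controller obeys
\begin{equation}
\boxed{\ \bar n\ \ge\ \frac{\cN(\epsilon)-\epsilon/(2Q)}{1+[8\cN(\epsilon)+2]/(2\nth-1)}.\ }
\label{main}
\end{equation}
In the high-$Q$ limit, meaning $Q,\nth\to\infty$ at fixed $\epsilon$, this becomes $\bar n\ge\cN(\epsilon)$. We show in Sec.~\ref{secmulti} that $\cN(\epsilon)$ is then the exact infimum, for every $\epsilon$.

In the ground state regime $\epsilon\ll1$, both baths give $\epsilon\simeq u^3/(6\pi)$ and $\cN\simeq3u^2/20$, so that
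\begin{equation}
\cN\simeq\frac3{20}(6\pi\epsilon)^{2/3}\simeq1.062\,\epsilon^{2/3}.
\label{small}
\end{equation}
The exponent is the one found for sideband cooling in Ref.~\cite{Jacobs}, where the limitation was attributed to the linearity of the interaction. Equation (\ref{main}) shows that a nonlinear force cannot remove it. For the parameters $\nth=10^3$ and $Q=10^5$ used in Ref.~\cite{Review}, the limit is $0.050$ phonons.

The closed forms also settle the requirement on the resonator, which is usually estimated as $Qf\gtrsim k_{\mathrm B}T/h$ \cite{RMP}. The function $\cN$ increases with $\epsilon$. It equals one at $s\simeq4.48$, $\epsilon\simeq0.636$ for bath I, and at $s\simeq3.95$, $\epsilon\simeq1.71$ for bath II. The optimal line is then broader than $\wm$, so the damping mechanism matters and the rotating-wave bath is only a formal model. For viscous damping in the high-$Q$ limit, $\bar n<1$ can be maintained if and only if $\cN<1$, that is,
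\begin{equation}
Qf>0.585\ldots\times\frac{k_{\mathrm B}T}h .
\label{Qf}
\end{equation}
At $300$~K the threshold is $3.7\times10^{12}$~Hz. Far below it, Eq.~(\ref{NII}) reduces to $\cN\simeq\sqrt{2\pi\epsilon}/3$.

\subsection{Limit at fixed coupling strength}

The available optical power is often too small to reach Eq.~(\ref{small}). We measure the strength of a general controller by $\bar G=\langle F^2\rangle^{1/2}$. This equals $G$ for a linearized cavity close to its vacuum. Here and in Sec.~\ref{secinst} we use bath I.

The remainder of Eq.~(\ref{Lp}) is $-\sqrt2F_\rR=[(\partial_t+\gamma/2)^2+1]x_\rR$. With Eq.~(\ref{sigma}), it gives
\begin{equation}
\bar G^2\ge\frac12\int_{-\infty}^\infty\Big[(1-\nu)^2+\frac{\gamma^2}4\Big]\Big[(1+\nu)^2+\frac{\gamma^2}4\Big]dM
\ge\frac14\int_0^\infty(1-\nu^2)^2\sigma\,d\nu.
\end{equation}
Equations (\ref{nLI}), (\ref{theta}) and (\ref{parseval}) give $\bar n\ge\nth\theta\ge\pi\gamma\nth\int\nu^2\sigma^2d\nu$.

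We change variables to $y=(\nu^2-1)/(2\sqrt\nu)$ and set $P(y)\,dy=\nu\sigma\,d\nu$. By the inequality of arithmetic and geometric means, $dy/d\nu=\frac34\nu^{1/2}+\frac14\nu^{-3/2}\ge1$. It follows that
\begin{equation}
\int P\,dy=m,\qquad\int y^2P\,dy\le\bar G^2,\qquad\bar n\ge\pi\gamma\nth\int P^2dy.
\end{equation}
For any $y_0>0$, the Cauchy--Schwarz inequality gives
\begin{equation}
y_0^2m-\bar G^2\le\int(y_0^2-y^2)_+P\,dy\le\Big(\frac{16y_0^5}{15}\int P^2dy\Big)^{1/2}.
\end{equation}
Choosing $y_0^2=5\bar G^2/m$ yields $\int P^2dy\ge3m^{5/2}/(5\sqrt5\,\bar G)$, with equality for a truncated parabola. This extremal problem is known from kernel estimation \cite{Epanechnikov} and from the lifetime--width relation of Gislason et al.\ \cite{Gislason}.

Since $m\ge1-\theta\ge1-\bar n/\nth$, every controller that achieves $\bar n<\nth$ obeys
\begin{equation}
\boxed{\ \bar n\ \ge\ \frac{3\pi}{5\sqrt5}\,\frac{\gamma\nth}{\bar G}\left(1-\frac{\bar n}{\nth}\right)^{5/2}.\ }
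\label{fixedG}
\end{equation}
The prefactor is $0.843$. No parameter has been assumed small.

\subsection{Instantaneous-state limit}
\label{secinst}

A pulsed protocol can dip below the averaged limits. We now drop stationarity and bound $n(t)=\langle b^\dagger(t)b(t)\rangle$ at a single time, by an argument of the Mandelstam--Tamm type \cite{MT}. Suppose that $\langle F^2\rangle\le G^2$ throughout the preceding interval of length $\pi/(2G)$, and that
\begin{equation}
\delta\equiv\sqrt{\pi\gamma(\nth+1)/(2G)}<1.
\end{equation}

Let $|\Psi\rangle$ purify the total state and put $\phi(t')=e^{-it'}b^\dagger(t')|\Psi\rangle$, so that $\|\phi(t')\|^2=n(t')+1$. Fix $t_0=t-\tau$ with $0\le\tau\le(1-\delta)\pi/(2G)$. Integrating $\dot b^\dagger=(i-\gamma/2)b^\dagger+iF-\sqrt\gamma\,b_{\mathrm{in}}^\dagger$ from $t_0$ gives
\begin{equation}
v(t')\equiv e^{\gamma(t'-t_0)/2}[\phi(t')-\zeta(t')]
=\phi(t_0)+i\int_{t_0}^{t'}e^{\gamma(r-t_0)/2-ir}F(r)|\Psi\rangle\,dr.
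\end{equation}
Here $\zeta$ is the term containing $b_{\mathrm{in}}^\dagger$. It has norm at most $\delta$. It is orthogonal to $\phi(t_0)$, because it involves only noise arriving after $t_0$.

Since $\|\phi-\zeta\|\ge1-\delta$, the direction of $v$ turns at a rate no greater than $\|\dot v\|/\|v\|\le G/(1-\delta)$. Therefore
\begin{equation}
|\langle b(t)b^\dagger(t_0)\rangle|\ge\|\phi(t_0)\|\,E(\tau),\qquad
E(\tau)=(1-\delta)\cos\frac{G\tau}{1-\delta}.
\end{equation}
For the opposite order, $|\langle b^\dagger(t_0)b(t)\rangle|\le\sqrt{n(t_0)n(t)}\le\|\phi(t_0)\|\sqrt{n(t)}$. As $\|\phi(t_0)\|\ge1$, the mean commutator satisfies
\begin{equation}
|U(t,t-\tau)|^2\ge\big[E-\sqrt{n(t)}\,\big]_+^2\ge E^2-2E\sqrt{n(t)}.
\end{equation}
Integrating over $\tau$ in Eq.~(\ref{nLI}) gives
\begin{equation}
n(t)\ge\frac{\gamma\nth}G\left[\frac\pi4(1-\delta)^3-2\sqrt{n(t)}\right].
\end{equation}
Either $n(t)\ge\pi\gamma\nth/(4G)$, or else $\sqrt{n(t)}\le\delta/\sqrt2$. Because $(1-\delta)^3\ge1-3\delta$ and $3+4\sqrt2/\pi<5$, both cases lead to
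\begin{equation}
\boxed{\ n(t)\ \ge\ \frac{\pi\gamma\nth}{4G}\,(1-5\delta).\ }
\label{inst}
\end{equation}

\section{Cooling approaches that reach the limits}

In Secs.~\ref{secmulti} and \ref{sectwo} we take the high-$Q$ limit first. The covariance matrix of a stable linear system is continuous in its parameters, so this amounts to setting $\gamma=0$ at fixed $\epsilon$. Then $\theta=0$ and $\rho_\rL=0$, and the formulas of Sec.~2 become the identity
\begin{equation}
\bar n=\cF[\rho]+\int_{-\infty}^0(1+\nu^2)\,dM,\qquad
dM=\frac1\pi|\tilde\chi|^2S_{FF}\,d\nu.
\label{identity}
\end{equation}
Here $S_{FF}(\nu)$ is the spectrum of the optical force noise with the mirror held fixed. The last term in $\bar n$ is due to Stokes scattering. An optimal controller must suppress it and also produce the line shape $\sigma_*$.

\subsection{Multimode cooling}
\label{secmulti}

Consider $N$ optical modes with vacuum inputs and a common linewidth $\kappa$. Each is driven by a laser that is red detuned by $\Delta_j>0$. We also add a static spring, for example an electrostatic one. The linearized Hamiltonian is
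\begin{equation}
H=\frac{p^2}2+\frac{\Omega^2x^2}2+\sum_{j=1}^N\Big[\Delta_ja_j^\dagger a_j+\sqrt2\,G_jx(a_j+a_j^\dagger)\Big].
\end{equation}
Eliminating the optical modes gives, with $z=\nu+i\kappa/2$,
\begin{gather}
\frac1{\tilde\chi(\nu)}=\Omega^2-\nu^2-\Sigma(z),\qquad
\Sigma(z)=\sum_j\frac{4G_j^2\Delta_j}{\Delta_j^2-z^2},\nonumber\\
S_{FF}(\nu)=\sum_j\frac{G_j^2\kappa}{(\nu-\Delta_j)^2+\kappa^2/4}.
\label{network}
\end{gather}

Let the target line shape $\sigma\ge0$ be Lipschitz continuous and supported in $[\nu_-,\nu_+]$ with $\nu_->0$, and let $\int\nu\sigma\,d\nu=1$. The function $\sigma_*$ has these properties. Define
\begin{equation}
g(z)=\int_0^\infty\frac{\nu\sigma(\nu)\,d\nu}{\nu^2-z^2}.
\end{equation}
By the Plemelj formulas, $g$ is continuous in the closed upper half plane, with $\Imag g=\pi\sigma/2$ on the positive axis. It is bounded there by a constant times $(1+|z|^2)^{-1}$.

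We replace the integral by a sum $g_N(z)=\sum_{l=0}^N\mu_l/(\nu_l^2-z^2)$, with distinct $\nu_l\in[\nu_-,\nu_+]$ and positive weights $\mu_l$ adding to one. For each $\kappa$, a fine enough grid ensures
\begin{equation}
|g_N(z)-g(z)|\le\frac\kappa{1+|z|^2}\qquad\text{for }\Imag z\ge\kappa/2.
\label{grid}
\end{equation}
As a function of $z^2$, $g_N$ increases between its poles and has one simple zero in each gap. The partial fraction expansion of its inverse is therefore
\begin{equation}
\frac1{g_N(z)}=\Omega^2-z^2-\sum_{j=1}^N\frac{4G_j^2\Delta_j}{\Delta_j^2-z^2},
\label{design}
\end{equation}
with $\nu_-<\Delta_j<\nu_+$ and $G_j^2>0$. As in classical network synthesis, we read the device parameters from this expansion. Its large-$z$ behavior gives $\Omega^2=\sum_l\mu_l\nu_l^2$ and $\sum_j4G_j^2\Delta_j=\sum_l\mu_l\nu_l^4-\Omega^4$. In particular, $\sum_jG_j^2$ stays bounded as $N$ grows.

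Equations (\ref{network}) and (\ref{design}) combine to
\begin{equation}
\tilde\chi(\nu)=\frac{g_N(z)}{1+(z^2-\nu^2)g_N(z)}.
\end{equation}
Since $|z^2-\nu^2|\le\kappa(|z|+\kappa)$, the denominator is $1+O(\kappa)$ uniformly for $\Imag\nu\ge0$. For small $\kappa$ there is no pole in this half plane, so the system is stable.

As $\kappa\to0$, Eq.~(\ref{grid}) shows that $\tilde\chi\to g$ and $\rho\to\sigma$ on the positive axis, with a uniform bound $|\tilde\chi|\le\text{const}/(1+\nu^2)$. For $\nu>2\nu_+$ we have $\rho=(2/\pi)|\tilde\chi|^2\Imag\Sigma=O(\kappa\nu^{-7})$. Dominated convergence then gives $\cF[\rho]\to\cF[\sigma]$. For $\nu<0$ we have $S_{FF}\le\kappa\sum_jG_j^2/(|\nu|+\nu_-)^2$, so the Stokes term in Eq.~(\ref{identity}) is $O(\kappa)$. We conclude that
\begin{equation}
\bar n\to\cF[\sigma].
\end{equation}
With $\sigma=\sigma_*$, the phonon number tends to $\cN(\epsilon)$. Equation (\ref{main}) is thus sharp in the high-$Q$ limit, for both baths and all $\epsilon$.

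The same construction attains Eq.~(\ref{fixedG}). By Eq.~(\ref{Lp}), the kernels of $-\sqrt2F_\rL$ are $\ddot\chi+\chi$ and its derivative. Parseval's theorem and the estimates above then give, for bath I,
\begin{equation}
\bar G^2\to\frac14\int_0^\infty(1-\nu^2)^2\big[\sigma+\pi\epsilon(1+\nu^2)\sigma^2\big]d\nu .
\end{equation}
Take $\nu\sigma$ to be the truncated parabola centered at $\nu=1$ with variance $G^2$. For $\epsilon\ll G\ll\epsilon^{1/3}$ this gives $\bar G\simeq G$ and $\bar n\simeq\pi\epsilon\int\sigma^2d\nu\simeq3\pi\epsilon/(5\sqrt5\,G)$.

\subsection{Cooling with two coupled cavities}
\label{sectwo}

Almost all of the gain is available with two optical modes and no added spring. Coupled cavities have been proposed for relaxing the resolved sideband condition \cite{Guo,Liu15}, with the lossy cavity attached to the mechanical mode. We use the reverse order, as in a Purcell filter \cite{Reed}. The mode $a_1$ that pushes the resonator has a loss rate much smaller than $G$, which we neglect. It decays through a second mode $a_2$ of linewidth $\kappa$. With both modes on the red sideband,
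\begin{equation}
H=b^\dagger b+a_1^\dagger a_1+a_2^\dagger a_2+G(a_1+a_1^\dagger)(b+b^\dagger)+J(a_1^\dagger a_2+a_2^\dagger a_1).
\end{equation}
The exact response and force spectrum are
\begin{gather}
\frac1{\tilde\chi(\nu)}=1-\nu^2-2G^2[\chi_{\mathrm c}(\nu)+\chi_{\mathrm c}^*(-\nu)],\qquad
S_{FF}=2G^2\Imag\chi_{\mathrm c},\nonumber\\
\chi_{\mathrm c}(\nu)=\left[1-\nu-\frac{J^2}{1-\nu-i\kappa/2}\right]^{-1}.
\end{gather}

We set $J=jG$, $\kappa=2kG$ and $\nu=1+Gy$, and let $G\to0$ at fixed $j,k>0$. Then
\begin{equation}
2G\tilde\chi\to\frac{j^2-y^2-iky}{y^3-(j^2+1)y+ik(y^2-1)}.
\end{equation}
By the Routh--Hurwitz criterion the three poles lie in the lower half plane, so the system is stable for small $G$. The line shape tends to $\rho\,d\nu=R(y)\,dy$, where
\begin{equation}
R(y)=\frac1\pi\,\frac{kj^2}{y^2(y^2-j^2-1)^2+k^2(y^2-1)^2},
\end{equation}
and $G|\rho|$ is uniformly bounded by a constant times $(1+y^6)^{-1}$. Contour integration gives
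\begin{equation}
\int y^2R\,dy=1,\qquad\pi\int R^2dy=\frac{1-j^2+j^4+k^2}{2kj^2}.
\end{equation}
The last expression is smallest for $j^2=2$ and $k^2=3$, where it equals $\sqrt3/2$.

For $\nu<0$, $S_{FF}=O(G^5)$, while $\int(1+\nu^2)|\tilde\chi|^2d\nu=O(1/G)$. The Stokes term in Eq.~(\ref{identity}) is therefore $O(G^4)$ and can be dropped at leading order. Restoring units, we find
\begin{equation}
\bar n\simeq\frac{\sqrt3}2\,\frac{\gamma\nth}G+\frac{G^2}{4\wm^2}
\qquad\text{for}\quad J=\sqrt2\,G,\quad\kappa=2\sqrt3\,G .
\label{two}
\end{equation}
At $G=(\sqrt3\,\epsilon)^{1/3}\wm$ this reaches
\begin{equation}
\bar n\simeq\frac{3^{4/3}}4\,\epsilon^{2/3}\simeq1.082\,\epsilon^{2/3}.
\label{twoopt}
\end{equation}
This is $35\%$ below optimized sideband cooling and $1.8\%$ above the ultimate limit (\ref{small}).

\subsection{Comparison with existing approaches}

For a single cavity on the red sideband with $\kappa,G\ll\wm$, the same scaling gives $R=(k/\pi)/[(y^2-1)^2+k^2y^2]$, and hence
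\begin{equation}
\cF[\rho]\simeq\gamma\nth\left(\frac1\kappa+\frac\kappa{4G^2}\right)+\frac{G^2}{4\wm^2}
\ \ge\ \frac34(2\epsilon)^{2/3}\simeq1.19\,\epsilon^{2/3}.
\label{single}
\end{equation}
With vacuum input, the Stokes term in Eq.~(\ref{identity}) adds $(\kappa^2+4G^2)/(16\wm^2)$, which reproduces Eq.~(\ref{std}). Injected squeezing changes $S_{FF}$ but not $\tilde\chi$, so at best it removes that term. The intracavity squeezing of Ref.~\cite{Lau} maps onto injected squeezing by a Bogoliubov transformation. In this regime, two cavities with vacuum inputs therefore cool further than one cavity with ideal squeezing.

Next consider dynamic dissipative cooling \cite{Review,Liu13} for $\epsilon\ll G/\wm\ll\epsilon^{1/3}$, where counter-rotating terms are negligible. If the cavity is emptied at intervals of $\pi/(2G)$, the phonon number between two pulses is, to leading order,
\begin{equation}
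n(t)=n(0)\cos^2Gt+\gamma\nth\int_0^t\cos^2G\tau\,d\tau,\qquad n(0)=\frac{\pi\gamma\nth}{4G}.
\end{equation}
The cavity stays close to its vacuum, so $\langle F^2\rangle\simeq G^2$. The protocol thus attains Eq.~(\ref{inst}), and is optimal at the pulse times among all protocols of the same strength. Its time average, however, is $[\pi/4+1/(2\pi)]\gamma\nth/G$.

In units of $\gamma\nth/G$, the average occupancy is therefore $1$ for sideband cooling, $0.945$ for this pulse sequence, $0.866$ for two cavities and $0.843$ at the limit. The instantaneous limit is $\pi/4\simeq0.785$. The best steady state exceeds it by the factor $12/(5\sqrt5)\simeq1.073$. This proves and quantifies, for a bounded mean-square force, the kind of gap that Wang et al.\ \cite{Wang13} argued for under a bound on the operator norm.

\section{Summary and outlook}

We have derived limits on cooling that hold for every controller acting through a force. For a high-$Q$ resonator, the lowest phonon number that can be maintained is given by Eqs.~(\ref{NI}) and (\ref{NII}), and it fixes the $Qf$ threshold (\ref{Qf}). At fixed coupling strength, the averaged and instantaneous limits are Eqs.~(\ref{fixedG}) and (\ref{inst}). The averaged limits are approached by red-detuned cavity modes with vacuum inputs and a static spring. Squeezing, nonlinearity, modulation and measurement may ease the demands on the hardware, but they cannot lower these limits.

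The assumptions show where further progress must come from. Equation (\ref{main}) does not cover interactions that involve the momentum, devices that act on the thermal bath itself, or states conditioned on a measurement record. If phonons are counted in a stiffer trap, it applies with $\epsilon$ evaluated at the new frequency. Two problems remain open: the exact optimum for a frequency-dependent bath such as structural damping, and the optimum when every optical mode has a prescribed intrinsic loss.

\end{document}
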